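\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{disc}[theorem]{Discussion}
\numberwithin{equation}{section}

\begin{document}

\title[Type I blow-up for boundary fluxes]{Type I blow-up and quenching for time-increasing solutions of the heat equation with nonlinear boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation with the boundary condition $\partial_\nu u=f(u)$ in a smooth bounded domain of $\R^n$. For $f(u)=u^p$, time-increasing solutions have been known since 1994 to blow up at the self-similar rate when $(n-2)p<n$. Outside radial symmetry, the question has remained open for larger $p$, as well as for exponential and singular fluxes.

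We answer it in every dimension and every smooth bounded domain, for a class of convex fluxes containing $u^p$ for all $p>1$, $e^u$, and $(1-u)^{-p}$ for all $p>0$: the quantity $\sqrt{T-t}\,f'(\max u)$ stays between two positive constants. For power fluxes we also find its limit, and we show that the profile at every blow-up point is one-dimensional and explicit.

The main tool is a pointwise differential inequality on the boundary. It comes from the maximum principle, applied to a perturbed auxiliary function that involves the Laplace--Beltrami operator of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and its physical background}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^\infty$ domain, with boundary $S$ and outer unit normal $\nu$. We are interested in the problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
u_t-\Delta u=0, & x\in\Omega,\ t>0,\\
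\partial_\nu u=f(u), & x\in S,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
It describes the temperature of a body heated by a reaction on its surface. We assume that $a<A\le\infty$, that
\begin{equation}\label{hypf1}
f\in C^\infty([a,A)),\qquad f>0,\quad f'>0,\qquad \lim_{s\to A}f(s)=\infty,
\end{equation}
and that, for some constants $0<\lambda<\Lambda$,
\begin{equation}\label{hypf2}
\lambda f'^2\le ff''\le\Lambda f'^2\quad\hbox{on }[a,A).
\end{equation}
The model cases are $s^p$ with $p>1$ and $a>0$, the combustion nonlinearity $e^s$, and the singular nonlinearity $(1-s)^{-p}$ with $p>0$ and $A=1$. Functions without scale invariance, such as $s^p\log s$, $e^{s^2}$ or $e^{e^s}$, are also allowed, with a suitable $a$.

For $u_0\in C(\overline\Omega)$ with $a\le u_0<A$, problem \eqref{pb} has a unique maximal classical solution. It satisfies $u\ge a$ and is smooth up to the boundary for $t>0$. We write $T$ for its existence time and
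$$M(t)=\max_{\overline\Omega}u(\cdot,t).$$
If $T<\infty$, then $M(t)\to A$ as $t\to T$. This is called \emph{blow-up} when $A=\infty$ and \emph{quenching} when $A<\infty$; see \cite{LP} for early results and \cite{CF} for a survey. The singularity is of \emph{type~I} if $\sqrt{T-t}\,f'(M(t))$ is bounded, and of \emph{type~II} otherwise.

We shall consider time-increasing solutions:
\begin{equation}\label{mono}
u_t\ge0\quad\hbox{in }\Omega\times(t_0,T),\ \hbox{ for some }t_0\in[0,T).
\end{equation}
By comparison, \eqref{mono} holds if $u_0\in C^2(\overline\Omega)$, $\Delta u_0\ge0$ and $\partial_\nu u_0\le f(u_0)$. In particular, it holds for every constant initial temperature.

\subsection{Motivation}

For the interior reaction $u_t-\Delta u=u^p$, Friedman and McLeod \cite{FM} proved that time-increasing solutions have type~I blow-up for \emph{every} $p>1$ (see also Sperb \cite{Sp}). Their argument uses the function $u_t-\eps u^p$. For the flux $\partial_\nu u=u^p$, the same function only gives $M(t)\le C(T-t)^{-1/(p-1)}$, with twice the expected exponent.

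The correct rate $(T-t)^{-1/(2(p-1))}$ was obtained by Fila and Quittner \cite{FQ} for radial solutions in a ball. In general domains, the works of Hu and Yin \cite{HY} and Hu \cite{Hu1} give it under \eqref{mono} for $(n-2)p<n$; see \cite[Section 5.2]{IS} for a summary. Assumption \eqref{mono} was later removed for $p\le1+1/n$ in \cite{Hu3}, and in the whole range $(n-2)p<n$ by Quittner \cite{Q}. For exponential and singular fluxes, the rate is known in radial or one-dimensional situations \cite{De,FL}.

The nonradial results rest on the nonexistence of positive steady states in a half-space, which fails for $(n-2)p\ge n$. For the fluxes $e^u$ and $(1-u)^{-p}$, the function $-x_n$ is a steady state in every dimension. Moreover, type~II solutions do exist in a half-space, for certain supercritical exponents \cite{Ha1} and in the critical case with $n=5$ \cite{WYZZ}. To our knowledge, it has remained open whether the Friedman--McLeod theorem has a counterpart for \eqref{pb} without restriction on the exponent. We show that it does.

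\subsection{Reduction to an inequality on the boundary and main results}

Our first result gives the rate for the whole class \eqref{hypf1}--\eqref{hypf2}. No convexity or symmetry of $\Omega$ is required.

\begin{theorem}\label{thm1}
Assume \eqref{hypf1}--\eqref{hypf2} and let the solution $u$ of \eqref{pb} satisfy \eqref{mono}. Then $T<\infty$ and there exist $C_1,C_2>0$ such that
\begin{equation}\label{rate}
\frac{C_1}{\sqrt{T-t}}\le f'(M(t))\le\frac{C_2}{\sqrt{T-t}},\qquad 0\le t<T.
\end{equation}
\end{theorem}

Some examples are listed in Table~\ref{tab}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
$f(u)$ & behavior as $t\to T$\\
\hline
$u^p$, $p>1$ & $M\asymp(T-t)^{-1/(2(p-1))}$\\
$e^u$ & $M=\frac12|\log(T-t)|+O(1)$\\
$e^{u^2}$ & $Me^{M^2}\asymp(T-t)^{-1/2}$\\
$(1-u)^{-p}$, $p>0$ & $1-M\asymp(T-t)^{1/(2(p+1))}$\\
\hline
\end{tabular}
\vskip 2mm
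\caption{Rates given by Theorem~\ref{thm1}, for any $n\ge2$.}\label{tab}
\end{table}

For power fluxes we can say more. Set
\begin{equation}\label{defphi}
\beta=\frac1{2(p-1)},\qquad
\kappa^{p-1}=\frac{\Gamma(\beta+\frac12)}{\Gamma(\beta)},\qquad
\varphi(y)=\frac{\kappa}{\Gamma(\beta)}\int_0^\infty r^{\beta-1}e^{-r-y\sqrt r}\,dr.
\end{equation}
Then $\varphi(0)=\kappa$, $-\varphi'(0)=\kappa^p$, $\varphi''>0$, and $(-t)^{-\beta}\varphi(y/\sqrt{-t})$ solves the heat equation for $y>0$, $t<0$. We call $x_0$ a \emph{blow-up point} if $u$ is unbounded in every neighborhood of $(x_0,T)$.

\begin{theorem}\label{thm2}
Let $f(u)=u^p$ with $p>1$, and let $u$ be a positive solution of \eqref{pb} satisfying \eqref{mono}.

(i) We have $\lim_{t\to T}(T-t)^\beta M(t)=\kappa$ and
\begin{equation}\label{ode}
\lim_{t\to T}\ (T-t)^{\beta+1}\max_S\big|u_t-\beta\kappa^{2-2p}u^{2p-1}\big|=0.
\end{equation}

(ii) Every blow-up point $x_0$ lies on $S$ and, locally uniformly in $\{x\cdot\nu(x_0)<0\}$,
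$$\lim_{t\to T}(T-t)^\beta u\big(x_0+x\sqrt{T-t},t\big)=\varphi\big(-x\cdot\nu(x_0)\big).$$
\end{theorem}

Both theorems rely on the pointwise inequality
$$Ku_t+\Delta_Su\ge\eps f(u)f'(u)\quad\hbox{on }S,$$
where $\Delta_S$ is the Laplace--Beltrami operator. At a maximum point it reduces the problem to an ordinary differential inequality for $M$.

\begin{disc}\rm
(a) The method comes from the work of Esteve and Souplet \cite{ES} on the MEMS problem, which refines an idea of Guo and Souplet \cite{GS}. These authors add a lower order term to the nonlinearity in the Friedman--McLeod function and multiply it by a cut-off. The added term and the convexity of the nonlinearity produce terms of a good sign, and the parameters are tuned so that these absorb the errors due to the cut-off. Here the errors are due to the curvature of $S$. They contain third order derivatives, so our perturbation also depends on the tangential derivatives of $u$.

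(b) An intermediate step is the estimate $\Delta_Su\ge-Ku_t$. It is similar in spirit to the curvature pinching estimates for mean convex mean curvature flow \cite{HS,Wh}. The treatment of the third order derivatives is of Bernstein type.

(c) Blow-up profiles for \eqref{pb} have been studied in \cite{HY,Hu2,Ha2}, for subcritical $p$ or under a type~I assumption. For the interior reaction, the analogue of Theorem~\ref{thm2}(ii) in convex domains is due to Choi and Huang \cite{CH}. Estimates like \eqref{ode}, deduced from a classification of ancient solutions, go back to Merle and Zaag \cite{MZ}; see \cite{WWW} for the supercritical case. Our classification uses the energy of Giga and Kohn \cite{GK1}, followed by a maximum principle in place of the spectral analysis of \cite{MZ}.

(d) The constants in \eqref{rate} depend on the solution. We prove Theorem~\ref{thm2} only for pure powers, and we have not tried to weaken the smoothness of $\Omega$.
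\end{disc}

Section~2 contains the boundary inequality and the construction of the auxiliary functions. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~3 and~4. A maximum principle needed in Section~4 is given in the appendix.

\section{The boundary inequality and the auxiliary functions}

\subsection{The estimate and preliminary bounds}

Set $P=\partial_t-\Delta$ and $v=u_t$. The functions $f,f',f''$ are evaluated at $u$ unless another argument is shown. The letters $c,C$ denote positive constants which may depend on the solution, but not on $(x,t)$. We have
$$Pv=0\ \hbox{ in }\Omega,\qquad \partial_\nu v=f'v\ \hbox{ on }S,\qquad \int_\Omega v=\int_Sf>0.$$
By \eqref{mono}, the strong maximum principle and the Hopf lemma, $v>0$ in $\overline\Omega\times(t_0,T)$, and $\min v(\cdot,t)$ is nondecreasing there. After a shift of the time origin, we may thus assume throughout that
\begin{equation}\label{stand}
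u\in C^\infty(\overline\Omega\times[0,T)),\qquad v\ge c>0.
\end{equation}
We may also assume $\lambda<1$.

\begin{proposition}\label{key}
Assume \eqref{hypf1}, \eqref{hypf2} and \eqref{stand}. There exist $K_0,\eps_0>0$ such that
\begin{equation}\label{keyineq}
K_0u_t+\Delta_Su\ge\eps_0f(u)f'(u)\quad\hbox{on }S\times[0,T).
\end{equation}
\end{proposition}

We first collect some simple facts. Integrating \eqref{hypf2}, we get
\begin{equation}\label{doubling}
\Big(\frac{f(s)}{f(r)}\Big)^\lambda\le\frac{f'(s)}{f'(r)}\le\Big(\frac{f(s)}{f(r)}\Big)^\Lambda,\qquad a\le r\le s<A.
\end{equation}
In particular $f'\ge cf^\lambda\ge c$. Next, let $\chi$ be a smooth function with bounded derivatives, let $N>0$ and $T<\infty$, and set $q=\chi^2+L(T-t)$. For $L$ large, we have
\begin{equation}\label{barrier}
P(q^{-N})\ge Nq^{-N-1}\big[L+\Delta(\chi^2)-4(N+1)|\nabla\chi|^2\big]>0.
\end{equation}

The following lemma is classical (cf.~\cite{FM,HY}).

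\begin{lemma}\label{rough}
We have $T<\infty$ and $f(u)\le Cv$. On each compact subset of $\Omega$, the function $f(u)$ and all derivatives of $u$ are bounded for $t\in[0,T)$.
\end{lemma}

\begin{proof}
The function $w=v-\eps f(u)$ satisfies $Pw=\eps f''|\nabla u|^2\ge0$ and $\partial_\nu w=f'w$. For small $\eps$ it is positive at $t=0$, hence $w\ge0$. Therefore
$$\partial_tf(u)^{-\lambda}\le-\lambda\eps f'f^{-\lambda}\le-c.$$
This gives $T<\infty$ and $f(u)\le C(T-t)^{-1/\lambda}$. Take a smooth $\chi$, positive in $\Omega$ and vanishing on $S$. Since $Pf(u)\le0$, we deduce from \eqref{barrier} that $f(u)\le C(\chi^2+L(T-t))^{-1/\lambda}$. Interior estimates for the heat equation give the rest.
\end{proof}

\subsection{Basic computation for the function $J$}

Fix $d_0\in(0,1)$ so small that $x=\sigma-y\nu(\sigma)$ defines smooth coordinates $(\sigma,y)\in S\times[0,d_0]$ near $S$, and set $\Omega_0=S\times(0,d_0)$. Thus $y$ is the distance to $S$, and $\partial_\nu=-\partial_y$ on $S$. The Euclidean metric reads $dy^2+g_y$, where $g_y$ is a smooth family of metrics on $S$ and $g_0$ is the induced one.

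We call \emph{tangential} any differential operator in the variable $\sigma$ with coefficients smooth in $(\sigma,y)$. Letting $\Delta_S=\Delta_{g_0}$ act on $\sigma$ for each fixed $y$, we have
\begin{equation}\label{lap}
\Delta=\partial_y^2+b\,\partial_y+\Delta_S+y\,\mathcal Q,
\end{equation}
where $b=\Delta y$ is smooth, and $\mathcal Q=y^{-1}(\Delta_{g_y}-\Delta_{g_0})$ is tangential of order two, with $\mathcal Q1=0$.

Let $X_1,\dots,X_n$ be the orthogonal projections of the coordinate vector fields onto the tangent spaces of $S$. They also act on $\sigma$ only. They span the tangent spaces, so a tangential operator of order $j$ which annihilates constants is a combination, with smooth coefficients, of products of $1$ to $j$ of the $X_i$. We set
$$\xi=(X_iu)_i,\qquad \eta=(X_iX_ju)_{i,j}.$$
Then $|\xi|\le C|\nabla u|$ and $|\eta|\le C|\nabla\xi|$. On $S$, we have $|\xi|=|\nabla_Su|$ and $|\nabla u|^2=f^2+|\xi|^2$.

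Our auxiliary function is
\begin{equation}\label{defJ}
J=Kv+\Delta_Su-e^{L(T-t)}\big[\Phi+Bh(u)\big]\quad\hbox{in }\overline{\Omega_0}\times[0,T),
\end{equation}
where
$$\Phi=|Z|^m,\qquad Z=(1,\xi,\gamma y\eta),\qquad h=f^{1-\lambda/2},\qquad m=\frac{4-2\lambda}{4-3\lambda}\in(1,2).$$
The positive parameters $\gamma,L,B,K$ will be chosen in this order. The exponent $m$ is such that $h^{(2-m)/m}=f^{1-\lambda}$. By \eqref{hypf2} and $f'\ge cf^\lambda$,
$$h''=(1-\tfrac\lambda2)f^{-1-\lambda/2}\big(ff''-\tfrac\lambda2f'^2\big)\ge cf^{3\lambda/2-1}\ge cf^{\lambda-1},
\qquad \frac{f''}{f'}\ge\lambda\frac{f'}f\ge cf^{\lambda-1}.$$
Consequently,
\begin{equation}\label{hprop}
h''>0,\qquad \frac1{h''}+\frac{f'}{f''}\le Ch^{(2-m)/m}.
\end{equation}

\begin{lemma}\label{basic}
There exist $\gamma\in(0,1)$ and $C_0>0$ such that
\begin{equation}\label{basicineq}
P\Phi+|P(\Delta_Su)|\le h''(u)|\nabla u|^2+C_0\big[\Phi+h(u)\big]\quad\hbox{in }\Omega_0\times(0,T).
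\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Commutators.} Let $R$ be one of the operators $X_i$, $X_iX_j$, $\Delta_S$, and let $k$ be its order. It commutes with $\partial_t$, with $\partial_y$ and with multiplication by $y$. By \eqref{lap},
$$P(Ru)=[R,b]u_y+[R,\Delta_S]u+y[R,\mathcal Q]u.$$
The first commutator is tangential of order at most $k-1$. The other two are tangential of order at most $k+1$ and annihilate constants. For $R=\Delta_S$, the second one vanishes. It follows that
\begin{align}
|P\xi|&\le C(|\nabla u|+|\nabla\xi|),\label{c1}\\
|P\eta|&\le C(|\nabla u|+|\nabla\xi|+|\nabla\eta|),\label{c2}\\
|P(\Delta_Su)|&\le C(|\nabla u|+|\nabla\xi|+y|\nabla\eta|).\label{c3}
\end{align}
Since $P(y\eta)=yP\eta-2\eta_y-b\eta$, the bound \eqref{c2} also holds for $|P(y\eta)|$.

\smallskip
\textit{Step 2: Choice of $\gamma$.} The Hessian of $Z\mapsto|Z|^m$ is at least $m(m-1)|Z|^{m-2}$ times the identity. Hence
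$$P\Phi\le m|Z|^{m-2}\big[Z\cdot PZ-(m-1)|\nabla Z|^2\big].$$
Put $D^2=|\nabla\xi|^2+\gamma^2y^2|\nabla\eta|^2$. Using $|\eta|\le C|\nabla\xi|$, we have, for small $\gamma$,
$$|\nabla Z|^2\ge|\nabla\xi|^2+\gamma^2\big(\tfrac12y^2|\nabla\eta|^2-|\eta|^2\big)\ge\tfrac12D^2.$$
By Step 1, with $C$ independent of $\gamma\in(0,1)$,
$$Z\cdot PZ\le C|Z|(|\nabla u|+|\nabla\xi|)+C\gamma^2y|\eta||\nabla\eta|
\le C|Z|(|\nabla u|+D)+C\gamma D^2.$$
We fix $\gamma$ so small that also $C\gamma\le(m-1)/8$. Young's inequality then gives
\begin{equation}\label{PPhi}
P\Phi\le-\tfrac{m-1}4|Z|^{m-2}D^2+C\Phi+C|Z|^{m-1}|\nabla u|.
\end{equation}

\smallskip
\textit{Step 3: Absorption of the errors.} By \eqref{c3},
$$|P(\Delta_Su)|\le C(|\nabla u|+D)\le\tfrac{m-1}4|Z|^{m-2}D^2+C|Z|^{2-m}+C|\nabla u|.$$
Adding this to \eqref{PPhi}, and using $|Z|\ge1$ and $2-m<m$, we get
$$P\Phi+|P(\Delta_Su)|\le C\Phi+C|Z|^{m-1}|\nabla u|.$$
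Finally, by \eqref{hprop} and Young's inequality with exponents $\frac m{2m-2}$ and $\frac m{2-m}$,
$$C|Z|^{m-1}|\nabla u|\le h''|\nabla u|^2+C|Z|^{2m-2}h^{(2-m)/m}\le h''|\nabla u|^2+C(\Phi+h).\qedhere$$
\end{proof}

\begin{remark}\rm
The factor $y$ in \eqref{c3} is the reason for working with $\Delta_S$. It allows us to put the cut-off $y$ in front of $\eta$ in the vector $Z$. As a result, no second order derivative of $u$ enters the boundary condition for $\Phi$.
\end{remark}

\begin{lemma}\label{Jpos}
The parameters $L,B,K$ can be chosen so that $J>0$ in $\overline{\Omega_0}\times[0,T)$ and
\begin{equation}\label{Jineq}
PJ>0\ \hbox{ in }\Omega_0\times(0,T),\qquad
\partial_\nu J>f'J+\tfrac12f''|\xi|^2\ \hbox{ on }S\times(0,T).
\end{equation}
Moreover, we have
\begin{equation}\label{uyy}
u_{yy}\le Cv\quad\hbox{on }S\times[0,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $L=C_0+1$, $B\ge1$ and $E=e^{L(T-t)}\in[1,e^{LT}]$. Since $Ph(u)=-h''|\nabla u|^2$, Lemma~\ref{basic} yields
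$$PJ\ge E\big[L(\Phi+Bh)+Bh''|\nabla u|^2-P\Phi-|P(\Delta_Su)|\big]\ge E(\Phi+h)>0.$$

Differentiating the boundary condition along $S$, we obtain
$$\partial_\nu\xi=f'\xi,\qquad \partial_\nu(\Delta_Su)=f'\Delta_Su+f''|\xi|^2.$$
Also $\partial_\nu h(u)=(1-\frac\lambda2)f'h$. Since $Z=(1,\xi,0)$ on $S$, we have there
$$\partial_\nu\Phi=m|Z|^{m-2}f'|\xi|^2\le2f'|\xi|^m.$$
Therefore
$$\partial_\nu J-f'J\ge f'\Big[\frac{f''}{f'}|\xi|^2-2e^{LT}|\xi|^m+\frac{\lambda B}2h\Big].$$
By Young's inequality and \eqref{hprop},
$$2e^{LT}|\xi|^m\le\frac{f''}{2f'}|\xi|^2+C\Big(\frac{f'}{f''}\Big)^{m/(2-m)}\le\frac{f''}{2f'}|\xi|^2+Ch,$$
with $C$ independent of $B$. This gives \eqref{Jineq} for $B$ large, whatever the value of $K$.

By \eqref{stand} and Lemma~\ref{rough}, we can now choose $K$ so that $J>0$ on $\{t=0\}$ and on $\{y=d_0\}$. At a first zero of $J$, we would have either $PJ\le0$ (interior point) or $\partial_\nu J\le0$ (point of $S$). Both contradict \eqref{Jineq}, so $J>0$.

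In particular $\Delta_Su\ge-Kv$. By \eqref{lap} and Lemma~\ref{rough}, we get on $S$
$$u_{yy}=v+bf-\Delta_Su\le Cv.\qedhere$$
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

We compare $J+v$ with a family of solutions of the heat equation. Let $k=4^{-2\Lambda-1}$. For $s\in[a,A)$ and a unit vector $e\in\R^n$, set
$$\ell_{s,e}=f'(s)\Big[e\cdot\nabla u-\tfrac12f(s)+kf'(s)(u-s)\Big],\qquad \psi=\sup_{s,e}\ell_{s,e}.$$
Note that $P\ell_{s,e}=0$. As $s\to A$, we have $\ell_{s,e}\to-\infty$ uniformly on any set where $f(u)$ and $\nabla u$ are bounded. Hence the supremum is attained and $\psi$ is continuous. By Lemma~\ref{rough}, $\psi$ is bounded on $\{t=0\}$ and on $\{y=d_0\}$. The choice $s=u$, $e=\nu$ shows that
\begin{equation}\label{psilow}
\psi\ge\tfrac12ff'\quad\hbox{on }S.
\end{equation}

\begin{lemma}\label{family}
There exists $C_3>0$ such that, at any point of $S\times(0,T)$ and for any $(s,e)$ with $\ell_{s,e}=\psi$ at that point,
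$$\partial_\nu\ell_{s,e}\le C_3\big(f'v+f''|\xi|^2\big)+\tfrac14ff'^2.$$
\end{lemma}

\begin{proof}
Let $z=|\nabla u|\ge f>0$. By maximality $e=\nabla u/z$, so that
\begin{equation}\label{dnul}
\partial_\nu\ell_{s,e}=f'(s)\,\partial_\nu z+kf'(s)^2f.
\end{equation}
We claim that
\begin{equation}\label{sbound}
f'(s)\le C\frac{f'}f\,z,\qquad\hbox{and}\qquad f'(s)\le4^\Lambda f'\ \hbox{ if }z\le2f.
\end{equation}
This is clear if $s\le u$. If $s>u$, the inequality $\ell_{s,e}>0$ from \eqref{psilow} reads
\begin{equation}\label{lpos}
\tfrac12f(s)+kf'(s)(s-u)<z.
\end{equation}
By \eqref{hypf2}, the function $f/f'$ is Lipschitz with constant $1+\Lambda$. Thus
$$f'(s)\frac{f(u)}{f'(u)}\le f(s)+(1+\Lambda)f'(s)(s-u)\le Cz.$$
If $z\le2f$, then \eqref{lpos} gives $f(s)\le4f(u)$, and we use \eqref{doubling}. The claim is proved.

We now estimate the two terms in \eqref{dnul}. Differentiating $z^2=u_y^2+|\nabla_\sigma u|_{g_y}^2$ at $y=0$, and using \eqref{uyy} and $f'\ge c$, we find
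$$z\,\partial_\nu z\le fu_{yy}+f'|\xi|^2+C|\xi|^2\le C\big(fv+f'|\xi|^2\big).$$
By \eqref{sbound} and \eqref{hypf2}, it follows that
$$f'(s)\,\partial_\nu z\le C\Big(f'v+\frac{f'^2}f|\xi|^2\Big)\le C\big(f'v+f''|\xi|^2\big).$$
If $z\le2f$, the last term in \eqref{dnul} is at most $\frac14ff'^2$, by \eqref{sbound} and the choice of $k$. If $z>2f$, then $z^2\le\frac43|\xi|^2$, and this term is at most $Cz^2f'^2/f\le Cf''|\xi|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Choose $\eps\in(0,\frac1{2C_3})$ so small that $J+v-\eps\psi>0$ on $\{t=0\}$ and on $\{y=d_0\}$. We claim that this function is positive in $\overline{\Omega_0}\times[0,T)$.

If not, let $(x_1,t_1)$ be a first zero, and let $(s,e)$ realize $\psi(x_1,t_1)$. The smooth function $G=J+v-\eps\ell_{s,e}$ is nonnegative for $t\le t_1$ and vanishes at $(x_1,t_1)$. Since $PG=PJ>0$, we must have $x_1\in S$ and $\partial_\nu G(x_1,t_1)\le0$. At this point, $J>0$ and \eqref{psilow} give
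$$J+v\ge\max\big(v,\tfrac\eps2ff'\big)\ge\tfrac12v+\tfrac\eps4ff'.$$
Using \eqref{Jineq} and Lemma~\ref{family}, we obtain
$$\partial_\nu G>f'(J+v)+\tfrac12f''|\xi|^2-\eps\,\partial_\nu\ell_{s,e}
\ge\big(\tfrac12-\eps C_3\big)\big(f'v+f''|\xi|^2\big)>0,$$
a contradiction. The claim follows. By \eqref{defJ} and \eqref{psilow}, we conclude that
$$(K+1)v+\Delta_Su\ge J+v\ge\tfrac\eps2ff'\quad\hbox{on }S\times[0,T).\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

By Lemma~\ref{rough}, $T<\infty$. It suffices to prove \eqref{rate} for $t$ close to $T$, so we may assume \eqref{stand}.

\smallskip
\textit{Step 1: Upper estimate.} Since $\Delta u=v>0$, the maximum $M(t)$ is attained at some $x(t)\in S$, where $\Delta_Su\le0$. The function $M$ is locally Lipschitz, and $M'(t)=u_t(x(t),t)$ for a.e.~$t$. By Proposition~\ref{key}, we have $K_0M'\ge\eps_0(ff')(M)$ a.e. Using \eqref{hypf2}, we get
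$$\frac d{dt}f'(M)^{-2}=-2\frac{f''(M)}{f'(M)^3}M'\le-\frac{2\lambda\eps_0}{K_0}.$$
Integrating over $(t,T)$ gives the upper bound in \eqref{rate}.

\smallskip
\textit{Step 2: Lower estimate.} This part is standard. Fix $t_1<T$, and let $t_2\in(t_1,T)$ be such that $f(M_2)=2f(M_1)$, where $M_i=M(t_i)$. Let $\delta\ge0$ be smooth in $\overline\Omega$, with $\delta=0$ and $\partial_\nu\delta=-1$ on $S$. With $r=\sqrt{t_2-t_1}$ and $C=C(\delta,T)$ large, the function
$$w=M_1+f(M_2)\big[re^{-\delta/r}+C(t-t_1)/r\big]$$
satisfies $Pw\ge0$ and $\partial_\nu w=f(M_2)\ge\partial_\nu u$ for $t_1\le t\le t_2$. Hence $u\le w$, so that $M_2-M_1\le Crf(M_1)$. By \eqref{doubling},
$$f(M_1)=f(M_2)-f(M_1)\le2^\Lambda f'(M_1)(M_2-M_1)\le Cf'(M_1)f(M_1)\sqrt{T-t_1}.$$
This is the lower bound in \eqref{rate}. \qed

\section{Proof of Theorem~\ref{thm2}}

In this section $f(u)=u^p$. We use the following consequence of the H\"older and Schauder estimates for the Neumann problem (see \cite{Li}). Suppose that a nonnegative solution of $PU=0$, $\partial_\nu U=U^p$ is bounded in the intersection of a unit backward cylinder with a uniformly smooth domain. Then its $C^{2+\mu,1+\mu/2}$ norm in the cylinder of half the size is bounded, for some $\mu=\mu(n,p)>0$.

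\subsection{Classification of ancient solutions}

Write $\R^n_+=\{(x',y):\ y>0\}$.

\begin{proposition}\label{liouville}
Let $p>1$ and let $U$ be a classical solution of $PU=0$ in $\R^n_+\times(-\infty,0)$, with $\partial_\nu U=U^p$ on the boundary. Assume that $U_t\ge0$ and $0\le U\le C(-t)^{-\beta}$. Then either $U\equiv0$, or there exists $\tau\ge0$ such that
$$U=(\tau-t)^{-\beta}\varphi\big(y/\sqrt{\tau-t}\big).$$
\end{proposition}

\begin{proof}
Assume $U\not\equiv0$. By the strong maximum principle, the Hopf lemma and the uniqueness of bounded solutions, $U$ is positive, hence smooth, up to the boundary. Set
$$W(x,s)=(-t)^\beta U(x\sqrt{-t},t),\quad s=-\log(-t),\qquad
\mathcal L=\Delta-\tfrac12x\cdot\nabla,\quad\rho=e^{-|x|^2/4}.$$
Then
$$W_s=\mathcal LW-\beta W\ \hbox{ in }\R^n_+\times\R,\qquad \partial_\nu W=W^p\ \hbox{ on }\partial\R^n_+\times\R,$$
and $\Delta W=(-t)^{\beta+1}U_t\ge0$. By the Schauder estimates, $W(\cdot,s)$ is bounded in $C^{2+\mu}(\overline{\R^n_+})$, uniformly in $s\in\R$.

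\smallskip
\textit{Step 1: Steady states.} Let $w\ge0$ be a steady state which is bounded in $C^2$, with $H:=\Delta w\ge0$. We claim that $w=0$ or $w=\varphi(y)$.

Assume $w\not\equiv0$, so that $w$ is positive and smooth. We have $H=\beta w+\frac12x\cdot\nabla w$. With $q=\Delta_{x'}w$, direct differentiation gives
$$\begin{array}{ll}
\mathcal LH=(\beta+1)H,\quad&\partial_\nu H=pw^{p-1}H,\\[1mm]
\mathcal Lq=(\beta+1)q,&\partial_\nu q=pw^{p-1}q+p(p-1)w^{p-2}|\nabla_{x'}w|^2.
\end{array}$$
Since $H(0)=\beta w(0)>0$, we have $H>0$ up to the boundary. Since $w\ge0$ and $D^2w$ is bounded, Taylor's formula gives $|\nabla_{x'}w|^2\le Cw$. Thus $H$, $q$, $\partial_\nu H$ and $\partial_\nu q$ are bounded, and the Caccioppoli inequality shows that $\nabla H,\nabla q\in L^2(\rho\,dx)$. Green's formula with the weight $\rho$ therefore applies, and yields
$$0=\int_{\partial\R^n_+}(H\partial_\nu q-q\partial_\nu H)\rho
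=p(p-1)\int_{\partial\R^n_+}w^{p-2}|\nabla_{x'}w|^2H\rho.$$
So $w$ is constant on the boundary. The function $\tilde w=w-w(0)\varphi/\kappa$ vanishes there and solves $\mathcal L\tilde w=\beta\tilde w$. Multiplying by $\tilde w\rho$ and integrating, we get $\tilde w=0$. The boundary condition then gives $w(0)=\kappa$.

\smallskip
\textit{Step 2: Limits as $s\to\pm\infty$.} The energy
$$\mathcal E(w)=\frac12\int_{\R^n_+}(|\nabla w|^2+\beta w^2)\rho-\frac1{p+1}\int_{\partial\R^n_+}w^{p+1}\rho$$
is bounded along $W$, and $\frac d{ds}\mathcal E(W)=-\int W_s^2\rho$. Hence every $C^2_{loc}$ limit point of $W(\cdot,s)$, as $s\to\pm\infty$, is a steady state as in Step~1. We have
$$\mathcal E(\varphi)=\Big(\frac12-\frac1{p+1}\Big)\int_{\partial\R^n_+}\varphi^{p+1}\rho>0=\mathcal E(0).$$
It follows that the limits $W(\pm\infty)\in\{0,\varphi\}$ exist, and that $W$ is stationary if they coincide. Since the energy is nonincreasing and $W\not\equiv0$, we must have $W(-\infty)=\varphi$.

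\smallskip
\textit{Step 3: Independence of $x'$.} Let $e$ be a unit vector with $e_n=0$, and let $\eps>0$. The bounded function $z=-W_{ee}-\eps\Delta W$ is the rescaling of $-U_{ee}-\eps U_t$. It satisfies
$$z_s=\mathcal Lz-(\beta+1)z,\qquad \partial_\nu z=pW^{p-1}z-p(p-1)W^{p-2}W_e^2\le Cz_+.$$
As $s\to-\infty$, we have $z\to-\eps\varphi''<0$ locally uniformly. By Lemma~\ref{mp} in the appendix, $z\le0$ everywhere. Letting $\eps\to0$, we see that $W$ is convex in $x'$. Being bounded, it does not depend on $x'$.

\smallskip
\textit{Step 4: The one-dimensional case.} Now $U=U(y,t)$ is bounded and convex in $y$. Hence $U_y\le0$, and $U_y<0$ by the strong maximum principle. Let $j=(2p-1)/p>1$ and $\eps\in(0,p/j)$. The function $F=\eps(-U_y)^j-U_t$ satisfies
\begin{equation}\label{eqF}
PF\le0,\qquad \partial_\nu F=(\eps j-p)U^{p-1}U_t\le0.
\end{equation}
Since $j(\beta+\frac12)=\beta+1$, its rescaling $(-t)^{\beta+1}F$ is the bounded function $\eps(-W_y)^j-W_{yy}$, which tends to $\eps|\varphi'|^j-\varphi''$ as $s\to-\infty$. Let $R$ be given by Lemma~\ref{mp} for $C_*=1$, and choose $\eps$ so small that this limit is negative on $[0,R]$. The lemma gives $F\le0$ for $t<0$.

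Continue $U$ as a maximal bounded solution of the one-dimensional problem, on $(-\infty,\tau)$ with $\tau\in[0,\infty]$. By the maximum principle, the inequalities $U_t\ge0$ and $U_y<0$ persist up to $\tau$. So do \eqref{eqF} and $F\le0$. At $y=0$ this means $U_t\ge\eps U^{2p-1}$. Hence $\tau<\infty$ and
$$U(y,t)\le U(0,t)\le C(\tau-t)^{-\beta},\qquad t<\tau.$$
Step 2 of Section~3, with $\delta=y$, also gives $U(0,t)\ge c(\tau-t)^{-\beta}$ for $t$ close to $\tau$. We may thus apply Step~2 of the present proof to $U(\cdot,\cdot+\tau)$, and both limits are equal to $\varphi$. This solution is therefore stationary in similarity variables, which is the assertion.
\end{proof}

\subsection{A no-blow-up criterion}

Criteria of the following kind go back to Giga and Kohn \cite{GK2}, and to Hu \cite{Hu2} for boundary fluxes. As for the no-touchdown criterion of \cite{ES}, our proof combines the type~I estimate with an explicit supersolution.

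\begin{lemma}\label{noblowup}
Under the assumptions of Theorem~\ref{thm2}, let $V$ be a neighborhood of $x_0$ in $S$. If $(T-t)^\beta\sup_Vu(\cdot,t)\to0$ as $t\to T$, then $x_0$ is not a blow-up point.
\end{lemma}

\begin{proof}
Write $\tau=T-t$. By Theorem~\ref{thm1} and the rescaled Schauder estimates, $v\le C\tau^{-\beta-1}$. Let $0\le\chi\in C^\infty(S)$ be supported in $V$, with $\chi(x_0)=1$. In $\Omega_1=\{\chi>0\}\times(0,d_0)$, consider
$$\overline v=N\,\big(\chi^2(\sigma)+L\tau\big)^{-\beta-1}\,\zeta(y,t),\qquad
\zeta=\tau^{-1/2}\big(1+2\eps e^{-y/\sqrt\tau}\big).$$
For small $\eps\in(0,\frac12)$, we have $P\zeta\ge(\frac12-C\eps)\tau^{-3/2}>0$. The gradients of the two factors of $\overline v$ are orthogonal. Choosing $L$ as in \eqref{barrier}, we thus get $P\overline v>0$. By assumption, there exists $t_1<T$ such that, on $\{\chi>0,\ y=0\}$,
$$\partial_\nu\overline v\ge\eps\tau^{-1/2}\,\overline v>pu^{p-1}\overline v,\qquad t_1\le t<T.$$
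For $N$ large, we have $\overline v>v$ on $\{\chi=0\}$, on $\{t=t_1\}$ and, by Lemma~\ref{rough}, on $\{y=d_0\}$. Hence $v\le\overline v$ in $\Omega_1\times(t_1,T)$. In particular $u_t\le C(T-t)^{-1/2}$ near $x_0$, so $u$ is bounded there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

(i) Let $x_k\in S$, $t_k\to T$ and $r_k=\sqrt{T-t_k}$. Let $O_k$ be a rotation mapping the $n$-th coordinate vector to $-\nu(x_k)$, and set
$$U_k(x,t)=r_k^{2\beta}u\big(x_k+r_kO_kx,\,T+r_k^2t\big).$$
By Theorem~\ref{thm1}, we have $U_k\le C(-t)^{-\beta}$. The rescaled domains converge smoothly to $\R^n_+$. By the Schauder estimates, after flattening the boundary, a subsequence converges in $C^{2,1}_{loc}$, up to the boundary, to a solution $U$ as in Proposition~\ref{liouville}. Each of the solutions listed there satisfies $U_t=\beta\kappa^{2-2p}U^{2p-1}$ on $\{y=0\}$. Evaluating at $(0,-1)$, we obtain \eqref{ode}, since the sequence $(x_k,t_k)$ was arbitrary.

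We apply \eqref{ode} at maximum points, where $(T-t)^{\beta+1}M^{2p-1}\ge c$ by Theorem~\ref{thm1}. This gives $(M^{2-2p})'=-\kappa^{2-2p}+o(1)$ for a.e.~$t$, as $t\to T$. Integrating over $(t,T)$, we get $(T-t)^\beta M(t)\to\kappa$.

\smallskip
(ii) Let $x_0$ be a blow-up point. By Lemma~\ref{rough}, $x_0\in S$. For $x\in S$, set $\Theta(x,s)=(T-t)^\beta u(x,t)$ with $s=-\log(T-t)$. By \eqref{ode}, uniformly on $S$ as $s\to\infty$,
$$\Theta_s=g(\Theta)+o(1),\qquad g(r)=\beta r\big[(r/\kappa)^{2p-2}-1\big].$$
Note that $g<0$ on $(0,\kappa)$. Assume that $\liminf_{s\to\infty}\Theta(x_0,s)<r_1$ for some $r_1<\kappa$. Choose $s_1$ so large that the remainder is smaller than $|g(r_1)|$ for $s\ge s_1$, and such that $\Theta(x_0,s_1)<r_1$. Then $\Theta(\cdot,s_1)<r_1$ on a neighborhood $V$ of $x_0$, and this inequality persists for $s\ge s_1$. Since $\max_{[r,r_1]}g<0$ for each $r\in(0,r_1)$, it follows that $\Theta\to0$ uniformly on $V$. This contradicts Lemma~\ref{noblowup}.

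Together with (i), this shows that $\Theta(x_0,s)\to\kappa$. Every limit $U$ obtained above with $x_k=x_0$ therefore satisfies $U(0,-1)=\kappa$. This forces $\tau=0$ in Proposition~\ref{liouville}, so that $U(\cdot,-1)=\varphi$. Assertion (ii) follows. \qed

\section{Appendix: A maximum principle in similarity variables}

We keep the notation $\mathcal L$, $\rho$ of Section~4. The lemma below says that the sign of a bounded ancient subsolution only needs to be checked on a fixed ball.

\begin{lemma}\label{mp}
For each $C_*>0$ there exists $R=R(n,C_*)$ with the following property. Let $z$ be smooth and bounded in $\overline{\R^n_+}\times\R$, and assume that, wherever $z>0$,
$$z_s\le\mathcal Lz\ \hbox{ in }\R^n_+\times\R,\qquad \partial_\nu z\le C_*z\ \hbox{ on }\partial\R^n_+\times\R.$$
If $z\le0$ on $\{|x|\le R,\ s\le s_0\}$ for some $s_0$, then $z\le0$ everywhere.
\end{lemma}

\begin{proof}
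Denote by $\|\cdot\|$ the norm of $L^2(\R^n_+,\rho\,dx)$. Let $\phi$ be Lipschitz, with compact support in $\overline{\R^n_+}$. Integrating ${\rm div}(x\phi^2\rho)$ and using Young's inequality, we get
$$\big\||x|\phi\big\|^2\le16\|\nabla\phi\|^2+4n\|\phi\|^2.$$
Integrating $\partial_y(\phi^2\rho)$ and using this inequality, we also get
$$C_*\int_{\partial\R^n_+}\phi^2\rho=C_*\int_{\R^n_+}\Big(\frac y2\phi^2-2\phi\phi_y\Big)\rho
\le\frac12\|\nabla\phi\|^2+C\|\phi\|^2.$$
Let $\chi_k$ be a smooth cut-off with $\chi_k=1$ on $B_k$ and $|\nabla\chi_k|\le1$, and set $\phi=z_+\chi_k$. Multiplying the inequality for $z$ by $z_+\chi_k^2\rho$, we obtain
\begin{align*}
\frac12\frac d{ds}\|\phi\|^2
&\le-\|\nabla\phi\|^2+C_*\int_{\partial\R^n_+}\phi^2\rho+\|z_+\nabla\chi_k\|^2\\
&\le\int_{\R^n_+}\Big(C_4-\frac{|x|^2}{32}\Big)\phi^2\rho+\|z_+\nabla\chi_k\|^2,
\end{align*}
with $C_4=C_4(n,C_*)$. The last term tends to $0$ as $k\to\infty$, uniformly in $s$.

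Take $R^2=32(C_4+1)$. Integrating in $s$ and letting $k\to\infty$, we find
$$\|z_+(s)\|^2\le e^{-2(s-s_1)}\|z_+(s_1)\|^2,\qquad s_1<s\le s_0.$$
Since $z$ is bounded, letting $s_1\to-\infty$ gives $z_+=0$ for $s\le s_0$. For $s>s_0$, the same differential inequality yields $\|z_+(s)\|^2\le e^{2C_4(s-s_0)}\|z_+(s_0)\|^2=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} M. Chleb\'ik, M. Fila, Some recent results on blow-up on the boundary for the heat equation, Banach Center Publ. 52 (2000).

\bibitem{CH} K. Choi, J. Huang, Self-similar solutions of semilinear heat equations with positive speed, arXiv:2403.16641.

\bibitem{De} K. Deng, The blow-up behavior of the heat equation with Neumann boundary conditions, J. Math. Anal. Appl. 188 (1994), 641--650.

\bibitem{ES} C. Esteve, Ph. Souplet, Quantitative touchdown localization for the MEMS problem with variable dielectric permittivity, arXiv:1710.04035.

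\bibitem{FL} M. Fila, H. A. Levine, Quenching on the boundary, Nonlinear Anal. 21 (1993), 795--802.

\bibitem{FQ} M. Fila, P. Quittner, The blow-up rate for the heat equation with a non-linear boundary condition, Math. Methods Appl. Sci. 14 (1991), 197--205.

\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985), 425--447.

\bibitem{GK1} Y. Giga, R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{GK2} Y. Giga, R. V. Kohn, Nondegeneracy of blowup for semilinear heat equations, Comm. Pure Appl. Math. 42 (1989), 845--884.

\bibitem{GS} J.-S. Guo, Ph. Souplet, No touchdown at zero points of the permittivity profile for the MEMS problem, SIAM J. Math. Anal. 47 (2015), 614--625.

\bibitem{Ha1} J. Harada, Non self-similar blow-up solutions to the heat equation with nonlinear boundary conditions, arXiv:1303.5521.

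\bibitem{Ha2} J. Harada, Blow-up behavior of solutions to the heat equation with nonlinear boundary conditions, arXiv:1303.5518.

\bibitem{Hu1} B. Hu, Nonexistence of a positive solution of the Laplace equation with a nonlinear boundary condition, Differential Integral Equations 7 (1994), 301--313.

\bibitem{Hu2} B. Hu, Nondegeneracy and single-point-blowup for solution of the heat equation with a nonlinear boundary condition, J. Math. Sci. Univ. Tokyo 1 (1994), 251--276.

\bibitem{Hu3} B. Hu, Remarks on the blowup estimate for solution of the heat equation with a nonlinear boundary condition, Differential Integral Equations 9 (1996), 891--901.

\bibitem{HY} B. Hu, H.-M. Yin, The profile near blowup time for solution of the heat equation with a nonlinear boundary condition, Trans. Amer. Math. Soc. 346 (1994), 117--135.

\bibitem{HS} G. Huisken, C. Sinestrari, Mean curvature flow singularities for mean convex surfaces, Calc. Var. Partial Differential Equations 8 (1999), 1--14.

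\bibitem{IS} K. Ishige, R. Sato, Heat equation with a nonlinear boundary condition and uniformly local $L^r$ spaces, arXiv:1404.6856.

\bibitem{LP} H. A. Levine, L. E. Payne, Nonexistence theorems for the heat equation with nonlinear boundary conditions and for the porous medium equation backward in time, J. Differential Equations 16 (1974), 319--334.

\bibitem{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{MZ} F. Merle, H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem{Q} P. Quittner, An optimal Liouville theorem for the linear heat equation with a nonlinear boundary condition, arXiv:2009.13923.

\bibitem{Sp} R. Sperb, Growth estimates in diffusion-reaction problems, Arch. Rational Mech. Anal. 75 (1980/81), 127--145.

\bibitem{WWW} K. Wang, J. Wei, K. Wu, A Liouville theorem for supercritical Fujita equation and its applications, arXiv:2501.03574.

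\bibitem{WYZZ} J. Wei, Z. Ye, X. Zeng, Q. Zhang, Co-existence of type II blow-ups with multiple blow-up rates for five-dimensional heat equation with critical nonlinear boundary conditions, arXiv:2404.11134.

\bibitem{Wh} B. White, The nature of singularities in mean curvature flow of mean-convex sets, J. Amer. Math. Soc. 16 (2003), 123--138.

\end{thebibliography}

\end{document}
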